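\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\TF}{{\tilde F}}
\newcommand{\TE}{{\tilde E}}
\newcommand{\HL}{{\hat L}}
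\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\Cl}{Cl}

\title[Lines on Pfaffians and stable sheaves]{Lines on Pfaffian hypersurfaces\\ and stable sheaves on the dual Calabi--Yau's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lines on a generic Pfaffian cubic fourfold are parametrized by the Hilbert square of a K3 surface. We extend this to a generic Pfaffian hypersurface of any degree $n\ge4$ in $\PP^{2n-1}$: the crepant resolution of its Fano scheme is isomorphic to a connected component of the moduli space of stable sheaves on the dual Calabi--Yau variety $X$ of dimension $2n-4$. We prove the conjecture of Kuznetsov, Manivel and Markushevich that the $(2n-4)$-form of the Fano scheme comes from the volume form of $X$, and we identify the integral vanishing homology of the two varieties. For an arbitrary smooth $X$ we determine exactly where our family of sheaves is locally complete.
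\end{abstract}

\maketitle

\section*{Introduction}

Let $W$ be a vector space of dimension $2n$ and $V\subset\Lambda^2W^*$ a space of skew-forms, also of dimension $2n$. The degenerate forms make up a Pfaffian hypersurface $Y\subset\PP(V)$ of degree $n$. The $2$-planes isotropic for all the forms of $V$ make up a linear section $X\subset\Gr(2,W)$. For generic $V$ this is a Calabi--Yau manifold of dimension
$$
d=2n-4 .
$$
When $n=3$, Beauville and Donagi \cite{BD} proved that the Fano scheme $F(Y)$ of lines in $Y$ is isomorphic to $X^{[2]}$. Thus $F(Y)$ is a moduli space of stable sheaves on the K3 surface $X$, and both its symplectic form and its Hodge structure of weight $2$ come from $X$.

Kuznetsov, Manivel and Markushevich \cite{KMM} studied this correspondence for $n\ge4$. They constructed a $d$-form $\alpha$ on the Fano scheme of a hypersurface of degree $n$ in $\PP^{2n-1}$. In the Pfaffian case $F(Y)$ is singular, and they showed that for generic $V$ it has a crepant resolution
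$$
\TF=\{(U,L)\in\Gr(n+1,W)\times\Gr(2,V)\ |\ L|_U=0\},
$$
which is connected of dimension $3n-5$. Their Theorem 4.6 says that $(U,L)\mapsto Z_U=X\cap\Gr(2,U)$ maps $\TF$ birationally onto a subvariety $H(X)$ of the Hilbert scheme $X^{[C_{n-1}]}$, where $C_{n-1}$ is a Catalan number. This map is only birational, and $H(X)$ is a small part of the moduli space that contains it: the points of $Z_U$ move in a family of dimension $d\,C_{n-1}$. That $\alpha$ comes from the volume form of $X$ was left open as \cite[Conjecture 4.7]{KMM}. The later work on the pair $X$, $Y$ that we know of concerns derived categories \cite{ST,RS,Pi} or birational geometry \cite{BCV}.

Our main result is a biregular version of the correspondence, valid in every degree. {\em For generic $V$ and all $n\ge4$ we prove the following.}

1. The variety $\TF$ is isomorphic, as a scheme, to a connected component of the moduli space of semistable sheaves on $X$ (Theorem \ref{main}). All the sheaves in this component are slope stable, and there is a universal family. The rank is $2n-3$ for $n\le7$ and $2n^2-7n+8$ for $n\ge8$. The birational map to $H(X)$ sends a sheaf to the locus where it is not locally free.

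2. Conjecture 4.7 of \cite{KMM} is true. Up to nonzero constants, $\alpha$ coincides with the trace form of $H(X)$ and with the Mukai form of the above moduli space, and it is not zero (Theorem \ref{forms}).

3. The family of the schemes $Z_U$ induces an isomorphism of integral Hodge structures $H_d(\TF,\ZZ)_{van}\simeq H_d(X,\ZZ)_{van}$ (Theorem \ref{hodge}). In particular, $\alpha$ spans $H^0(\TF,\Omega^d_\TF)$.

{\em Assume now only that $X$ is smooth of dimension $d$.}

4. The scheme $\TF$ still has an injective unramified morphism to the moduli space of simple sheaves on $X$. It is a local isomorphism at $(U,L)$ if and only if at least one of the spaces $U$, $L$ is maximal subject to $L|_U=0$ (Theorem \ref{etale}). For each $n\ge5$ there are smooth $X$ for which this condition fails (Example \ref{special}). So, for our sheaves, the genericity assumption in 1 cannot be replaced by smoothness. We do not prove stability for special $V$.

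Our sheaves are syzygies of $\Gr(2,U)$, taken on the linear section of $\Gr(2,W)$ defined by the pencil $L$ and then restricted to $X$. They remain flat when $\dim Z_U$ jumps, and they have no deformations that move the points of $Z_U$ independently. The syzygies are computed by Tate's resolution \cite{Ta}. Open embeddings of moduli spaces of simple sheaves by means of syzygies were obtained in another setting by Fantechi and Mir\'o-Roig \cite{FM}. An earlier identification of a Fano scheme of a Pfaffian with a moduli space on the dual variety, for cubic threefolds, is due to Iliev and Manivel \cite{IM}.

The sheaves are constructed in Section \ref{syz}. We compute their deformations in Section \ref{def} and prove their stability in Section \ref{stab}. In Section \ref{ext} we compare the exterior forms by evaluating one residue in two ways. Section \ref{aj} deals with homology. Several dimension counts are postponed to Appendix \ref{app}.

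We work over $\CC$, and $n\ge4$ throughout. The variety $X$ is always assumed smooth of dimension $d$.

\section{Syzygy sheaves attached to a line}\label{syz}

We write $G=\Gr(2,W)$, $\CS$ for the tautological bundle, $S$ for a point of $G$, and $H$ for the class of $\CO(1)=\det\CS^*$. The scheme $\TF$ is the zero scheme of the map $L\to\Lambda^2U^*$ on
$$
\GG=\Gr(n+1,W)\times\Gr(2,V).
$$
For $(U,L)\in\TF$ put
$$
P=U^\perp\subset W^*,\quad G_U=\Gr(2,U),\quad Z=X\cap G_U,\quad
\Delta=\{S\in X\ |\ S\cap U\ne0\},
$$
and let $X_L\subset G$ be the linear section defined by $L$. Then $\dim P=n-1$ and $\dim X_L=4n-6$. Both $G_U$ and $X$ lie in $X_L$, and $X$ is cut out there by a regular sequence, namely a basis of $V/L$.

\begin{definition}
The pair $(U,L)$ is {\em extendable} if $L$ vanishes on some subspace $U^+\supsetneq U$ and, at the same time, some subspace $L^+\supsetneq L$ of $V$ vanishes on $U$.
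\end{definition}

The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{counts}
(i) One always has $\dim Z\le n-2$.

If $V$ is generic, then the following hold for every $(U,L)\in\TF$.

(ii) $\dim Z\le2$, and $\dim Z\le1$ if $n\le7$.

(iii) If $n\ge8$, then $\Delta$ has codimension at least $3$ in $X$.

(iv) The pair $(U,L)$ is not extendable.
\end{lemma}

The subvariety $G_U\subset G$ is the zero scheme of the evaluation map $s:T_1=\CS\otimes P\to\CO$. The condition $L|_U=0$ means that $L\subset W^*\wedge P$. Let $\HL$ be the preimage of $L$ in $W^*\otimes P$, so that
\begin{equation}\label{hatL}
0\to\Sym^2P\to\HL\to L\to0 .
\end{equation}
The map $W^*\otimes\CO(-1)\to\CS^*(-1)\simeq\CS$ gives $t:\HL(-1)\to T_1$. The composition $s\circ t$ is given by the equations of $X_L$. Moreover,
$$
\Lambda^2T_1=(\Sym^2\CS\otimes\Lambda^2P)\oplus\Sym^2P(-1),
$$
and we normalize this decomposition so that the Koszul differential of $s$ equals $t$ on the second summand.

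On $X_L$, consider the graded commutative dg algebra freely generated by $T_1$ in degree $1$ and $\HL(-1)$ in degree $2$, with differential $\partial$ given by $s$ and $t$. Let $T$ be its quotient obtained by identifying the two copies of $\Sym^2P(-1)$. This construction involves no choices, so it works over $\TF$. A splitting of \eqref{hatL} assigns to $\omega\in L$ a section $t_\omega$ of $T_1(1)$ and gives
$$
T_i=\bigoplus_j\Lambda^{i-2j}(\CS\otimes P)\otimes\Sym^jL(-j),\qquad
\partial\omega=t_\omega .
$$
Hence $T_i$ is a sum of Schur powers $\Sigma^{a,b}\CS$ with $a+b=i$, $b\ge0$ and $0\le a-b\le n-1$.

Let $R$ be the ring of functions on $\Hom(\CC^2,W)$ modulo the two quadrics defined by $L$, and $M$ the ring of functions on $\Hom(\CC^2,U)$. We may regard $T$ as a complex of $\GL_2$-equivariant free $R$-modules. The two quadrics form a regular sequence in the ideal generated by the independent linear forms $\CC^2\otimes P$. In this situation Tate's theorem \cite[Theorem 4]{Ta} says that {\em $T$ is a resolution of the $R$-module $M$}. In particular, $T$ resolves $\CO_{G_U}$ on $X_L$. As $R$ and $M$ are complete intersections, we also have
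\begin{equation}\label{dual}
\Ext^k_R(M,R)=0\ \text{ for }k\ne d,\qquad \Ext^d_R(M,R)\simeq M(n-3).
\end{equation}
The twist comes from $\det T_1^*\otimes\det(L(-1))\simeq\CO(n-3)$.

\begin{definition}
We put $\TE_i=\coker(\partial_{i+1}:T_{i+1}\to T_i)$ on $X_L$, and $E_i=\TE_i|_X$.
\end{definition}

\begin{proposition}\label{flat}
Let $r\ge2$, and assume that $\dim Z\le r$ at all points of $\TF$. Then for $i\ge r$ the sheaves $\TE_i$ and $\CO_X$ are Tor-independent on $X_L$, and the $E_i$ form a flat family over $\TF$. If $\dim Z<r$, then $E_r$ is torsion free.
\end{proposition}

\begin{proof}
The homology of $T|_X$ consists of the Tor sheaves of $\CO_{G_U}$ and $\CO_X$ over $X_L$. It is therefore the Koszul homology of the $2n-2$ equations $V/L$ on the smooth variety $G_U$ of dimension $2n-2$. It is supported on $Z$ and vanishes in degrees $>\dim Z$. This gives the Tor-independence. The universal complex on $\TF\times X$ is fiberwise exact at $T_{i+1}$, so the cokernel of $\partial_{i+1}$ is flat. If $\dim Z<r$, then $E_r$ embeds into $T_{r-1}$.
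\end{proof}

If $Z$ is finite, $T|_X$ resolves $\CO_Z$. For $r<d$ the sheaf $E_r$ then fails to be locally free exactly along $Z$.

\section{Deformations of the syzygy sheaves}\label{def}

In this section we fix $r$ with $2\le r\le n-2$ such that $\dim Z\le r$ at all points of $\TF$. By Lemma \ref{counts}(i), $r=n-2$ is always allowed. We write $E=E_r$.

We use Bott's theorem in the following form. On $\Gr(2,m)$, the group $H^p(\Sigma^{a,b}\CS^*)$, $a\ge b$, is nonzero only in the three cases
\begin{equation}\label{bott}
p=0,\ b\ge0;\qquad p=m-2,\ a\ge-1,\ b\le1-m;\qquad p=2m-4,\ a\le-m .
\end{equation}
The {\em width} of a sum of bundles $\Sigma^{a,b}\CS$ is the largest $a-b$ that occurs. For two such sums, $\Hom_R(B,B')$ denotes the space of equivariant maps between the corresponding free $R$-modules.

\begin{lemma}\label{acm}
Suppose that the widths of $B$ and $B'$ add up to at most $2n-3$. Then $\Hom_{X_L}(B,B')=\Hom_R(B,B')$, and $\Ext^p_{X_L}(B,B')=0$ for $0<p<4n-6$. Moreover, the Koszul complex with terms
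$$
\Lambda^j(V/L)\otimes\Hom_R(B(j),B')
$$
is a resolution of $\Hom_X(B,B')$. The last assertion also holds for $B=B'=\Sym^{n-1}\CS$.
\end{lemma}

\begin{proof}
By \eqref{bott}, no twist of $B^*\otimes B'$ has intermediate cohomology on $G$. Its sections are the equivariant polynomial maps on $\Hom(\CC^2,W)$. The assertions follow by cutting with one hyperplane at a time. In the additional case, the only summand not yet treated is $\Sigma^{n-1,1-n}\CS^*$. For $0\le j\le2n$, its twist by $\CO(-j)$ has cohomology on $G$ only in degree $4n-4$, or in degree $2n-2$ if $j=n$. These degrees exceed $j$, so this summand has no sections on $X$.
\end{proof}

We say that a bundle is {\em of type $i$} if it is a sum of irreducible summands of $T_i$. By parity, the width of a bundle of type $n$ is at most $n-2$. So the last assertion of the lemma applies to any two bundles of types $\le n$. The whole lemma applies as soon as one of the two types is $\le n-2$ or equals $n$.

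\begin{lemma}\label{van}
The following hold on $X$.

(i) If $r\le i\le r+2$ and $B$ is of type $i$, then $\Hom(B,T_i)\to\Hom(B,E_i)$ is bijective and $\Ext^1(B,E_i)=0$.

(ii) If $1\le i\le r$ and $B$ is of type $i-1$, then the sequence
$$
0\to\Hom(T_{i-1},B)\to\Hom(T_i,B)\to\Hom(T_{i+1},B)\to\Hom(T_{i+2},B)
$$
is exact.

(iii) If $B$ is of type $i\le n$, then the complex $C(B)=\Hom(B,T_{\le i})$ is quasi-isomorphic to the Koszul complex with terms $\Lambda^j(V/L)\otimes H^0(G_U,B^*(-j))$, naturally for maps of such bundles defined over $R$. In particular, $H_j(C(B))=0$ for $2j>i$.
\end{lemma}

\begin{proof}
(i) On $X_L$ we have the exact sequence
$$
0\to\TE_i\to T_{i-1}\to\dots\to T_0\to\CO_{G_U}\to0 .
$$
Tensor it with $B^*(-j)$, where $0\le j\le2n-2$. Lemma \ref{acm} and the exactness of $T$ over $R$ give
$$
H^p(X_L,B^*\otimes\TE_i(-j))=
\begin{cases}
\Hom_R(B(j),T_i),&p=0,\\
0,&0<p\le i,\\
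H^{p-i}(G_U,B^*(-j)),&i<p<4n-6.
\end{cases}
$$
The first group is zero for $j>0$. By \eqref{bott} with $m=n+1$, the last group can be nonzero only for $p=i+2n-2\ge2n$, or for $i=n-1$, $j=n$, $p=2n-2$. In both cases $p>j+1$. Also $4n-6>j+1$. Thus among the groups with $p-j\le1$, only the one with $p=j=0$ is nonzero. By Proposition \ref{flat}, $E_i$ is resolved by the sheaves $\Lambda^j(V/L)\otimes\TE_i(-j)$, and (i) follows.

(ii) Resolve the complex $\Hom(T,B)$ by the double complex $\Lambda^j(V/L)\otimes\Hom_R(T_k,B(-j))$. By \eqref{dual}, its $j$-th column has cohomology only at $k=d$, equal to $\Lambda^j(V/L)\otimes H^0(G_U,B(n-3-j))$. This vanishes unless $2(n-3-j)\ge i-1$. So $\Hom(T,B)$ has cohomology only in degrees
$$
d-j\ge n-1+\tfrac12(i-1)>i+1 .
$$
The last inequality holds because $i\le n-2<2n-5$.

(iii) Use the double complex $\Lambda^j(V/L)\otimes\Hom_R(B(j),T_k)$, which is zero for $k>i$, together with Lemma \ref{acm} and Tate's theorem.
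\end{proof}

Let $A$ be a local Artin $\CC$-algebra. A {\em lift} of $T$ is a complex on $X\times\Spec A$ with terms $T_i\otimes A$, $0\le i\le r+2$, which reduces to $T_{\le r+2}|_X$. The cokernel of its differential $\partial_{r+1}$ is a flat deformation of $E$. We call it the sheaf of the lift.

\begin{proposition}\label{lift}
Every flat deformation of $E$ over $A$ is the sheaf of a lift. Every homomorphism between the sheaves of two lifts, possibly taken at different points of $\TF$, is induced by a unique morphism of complexes.
\end{proposition}

\begin{proof}
Let $E^A$ be a deformation. By Lemma \ref{van}(i) and induction on the length of $A$, the surjection $T_r\to E$ lifts to $T_r\otimes A\to E^A$. For any such lifting, $\Hom(B,T_r)\otimes A\to\Hom(B,E^A)$ is bijective when $B$ is of type $r$. The kernel of $T_r\otimes A\to E^A$ is a flat deformation of $E_{r+1}$, so we can repeat the argument twice. This proves both assertions in degrees $r$, $r+1$ and $r+2$.

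Now descend on $i\le r$. Suppose the lift is constructed in degrees $\ge i$, and apply $\Hom(-,T_{i-1}\otimes A)$ to its terms of degrees $i$, $i+1$, $i+2$. We get a three-term complex of free $A$-modules whose reduction is exact in the middle, by Lemma \ref{van}(ii). Hence the cycle $\partial_i$ lifts to a cycle, which extends the lift to degree $i-1$. Finally, for any lift the sequence of Lemma \ref{van}(ii) stays exact over $A$. So a morphism defined in degrees $\ge i$ extends uniquely to degree $i-1$.
\end{proof}

Let $\Spl(X)$ be the algebraic space of simple sheaves on $X$ \cite{AK}.

\begin{theorem}\label{etale}
The sheaves $E$ are simple, and the classifying morphism $\TF\to\Spl(X)$ is injective and unramified. It is \'etale at $(U,L)$ if and only if $(U,L)$ is not extendable.
\end{theorem}

\begin{proof}
An endomorphism of $E$ extends to $T_{\le r+2}$. After subtracting a scalar, it vanishes on $T_0$. It then vanishes on each $T_i$, because $H_i(C(T_i))=0$ for $i\ge1$. So $E$ is simple.

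Consider a lift over $A$. Its differential $\partial_1$ is given by a split injection $P\otimes A\to W^*\otimes A$. Let $P_A$ be the image, and identify $T_1\otimes A$ with $\CS\otimes P_A$. On the summand $\HL(-1)$ of $T_2$, the differential $\partial_2$ is given by a split injection $\HL\otimes A\to W^*\otimes P_A$. Let $\HL_A$ be its image. By Proposition \ref{lift}, $P_A$ and $\HL_A$ depend only on the isomorphism class of the sheaf of the lift. If the lift comes from an $A$-point of $\TF$, they recover this point. Hence the classifying morphism is injective and unramified.

For an arbitrary lift, the equation $\partial_1\partial_2=0$ says that the wedge product maps $\HL_A$ into $V\otimes A$. Restricting this map to a complement of $\Sym^2P$ in $\HL$, we get a rank $2$ summand $L_A\subset V\otimes A$ contained in $W^*\wedge P_A$. So every lift yields a point
\begin{equation}\label{point}
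(P_A^\perp,L_A)\in\TF(A).
\end{equation}

Assume that $(U,L)$ is not extendable. We first prove that the tangent map is onto. The first order lifts $\partial+\epsilon\partial'$ form a vector space which maps onto $\Ext^1(E,E)$. Take one of them and subtract the lift defined by the tangent vector \eqref{point}. After an automorphism of $T_1\otimes A$, we get $\partial_1'=0$. Then $\partial_2'$ is a $1$-cycle of $C(T_2)$, and automorphisms of $T_2\otimes A$ change it by arbitrary boundaries. By Lemma \ref{van}(iii), its class is a linear map
$$
\phi:\HL\to L^+/L,\qquad L^+=\{\omega\in V\ |\ \omega|_U=0\}.
$$
The maps that factor through $L$ come from the tangent vectors to $\TF$ which move $L$ inside $L^+$. So we may assume that $\phi$ vanishes on the chosen complement of $\Sym^2P$. Write $\phi=\sum q_k\otimes\omega_k$, where $q_k\in\Sym^2P^*$ and the $\omega_k$ form a basis of $L^+/L$.

We claim that $\phi=0$. This is clear if $L^+=L$. Otherwise $U$ is maximal isotropic for $L$, which means that the linear forms $\omega(u,-)$, for $\omega\in L$ and $u\in U$, span $P$. The equation $\partial_2'\partial_3+\partial_2\partial_3'=0$ shows that $\partial_2'\partial_3$ has class zero in
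$$
H_1(C(T_3))\subset(V/L)\otimes H^0(G_U,T_3^*(-1)).
$$
By naturality this class is $\sum\omega_k\otimes(q_k\partial_3)|_{G_U}$, where $q_k$ is viewed as a map $T_2\to\CO(-1)$. On $G_U$ we have $\partial_3(\omega\otimes x)=t_\omega\wedge x$ for $x\in T_1$, and $t_\omega|_{G_U}\in U^*\otimes P$ is, up to sign, the map $u\mapsto\omega(u,-)$. So all the forms $\omega(u,-)$ lie in the kernel of each $q_k$, and the claim follows.

We can thus make $\partial_2'=0$. As $H_{i-1}(C(T_i))=0$ for $i\ge3$, we can successively make all the $\partial_i'$ zero. The tangent map is therefore bijective.

Next let $A\to A'$ be a small extension with kernel $J$, and let $E^A$ be a deformation whose reduction comes from an $A'$-point of $\TF$. Then \eqref{point} lifts this point to $A$. The corresponding sheaf differs from $E^A$ by an element of $\Ext^1(E,E)\otimes J$. Since the tangent map is onto, this difference is removed by changing the lifting of the point. So the classifying morphism is \'etale at $(U,L)$.

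Conversely, let $(U,L)$ be extendable. Choose $\omega_+\in L^+\setminus L$ and a preimage $t_+\in W^*\otimes P$ of it. Choose $v\in W\setminus U$ such that $U+\CC v$ is isotropic for $L$, and take the $t_\omega$ in $W^*\otimes(U+\CC v)^\perp$. The vector $v$ defines a map $T_1\to\CS$, and hence a map $\Lambda^2T_1\to\CO(-1)$. Contraction with the latter is an operator $\iota:T_i\to T_{i-2}(-1)$, which commutes with $\partial$ by the choice of the $t_\omega$. On $X$ we have $s(t_+)=0$, so $t_+\wedge$ anticommutes with $\partial$. Thus $\partial+\epsilon\,t_+\wedge\iota$ is a first order lift. For this lift $P_A=P\otimes A$, and $\HL_A$ does not contain $\Sym^2P_A$. So its sheaf does not come from a tangent vector to $\TF$.
\end{proof}

\begin{example}\label{special}
Extendable pairs occur for smooth $X$ whenever $n\ge5$. Fix $U\subset U^+$ with $\dim U^+=n+2$. Take a generic pencil $L$ of forms vanishing on $U^+$ and a generic form $\omega_+$ vanishing on $U$, and let $L^+=L+\CC\omega_+$. A form vanishing on $U^+$ has corank $4$ if it maps $U^+$ onto $(U^+)^\perp$, and this fails in codimension $5$. Likewise, a form vanishing on $U$ has corank $2$ outside codimension $3$. So the nonzero forms of $L$ have corank $4$, and those of $L^+\setminus L$ have corank $2$. The three equations $L^+$ are transversal on $G$ except at planes contained in the kernel of one of these forms. These planes form a set of dimension at most $5<2n-3$. By Bertini's theorem, a generic $V\supset L^+$ defines a smooth $X$ of dimension $d$.
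\end{example}

\section{Stability}\label{stab}

From now on $V$ is generic. By the Lefschetz theorem, $\Cl(X)=\ZZ H$. On a variety with this class group we define the degree of a sheaf by $c_1(\CF)=(\deg\CF)H$, and stability means slope stability. Subsets of codimension $\ge2$ play no role, and we remove them freely. We use the fact that on a normal projective variety in characteristic zero, tensor products and exterior powers of semistable sheaves are semistable \cite[Theorem 3.1.4]{HL}. Semistability is unchanged by extension of the ground field, so the field need not be algebraically closed.

\begin{lemma}\label{kernel}
Let $X'$ be a normal projective variety over a field $k$, with $\Cl(X')=\ZZ H$ and $H$ ample. Let $\CS$ be a bundle of rank $2$ and degree $-1$ with $H^0(\CS)=0$ and $\End(\CS)=k$. If the common zeros of a subspace $P'\subset H^0(\CS^*)$ have codimension $\ge2$, then $K'=\ker(\CS\otimes P'\to\CO)$ is stable, of slope $-\frac12-\frac1{2\rk K'}$.
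\end{lemma}

\begin{proof}
The bundle $\CS$ is stable since it has no sections. Let $\CF\subset K'$ be a nonzero saturated subsheaf. It is saturated in $\CS\otimes P'$, so $2\deg\CF+\rk\CF\le0$, with equality only if $\CF=\CS\otimes P''$ for a subspace $P''\subset P'$. No such subsheaf lies in $K'$. Hence $\mu(\CF)\le-\frac12-\frac1{2\rk\CF}$, and equality holds for $\CF=K'$.
\end{proof}

Put $N=2n-3$. The lemma shows that $K=\ker(s:T_1|_X\to\CO_X)$ is stable of rank $N$. Outside $Z$ it coincides with $E_2$. For $n\le7$ the sheaf $E_2$ is torsion free by Lemma \ref{counts}(ii), so it is stable.

For $n\ge8$ we only know that $\dim Z\le2$, and we use $E_3$. We assume $n\ge8$ until Theorem \ref{main}. Outside $Z$ the Koszul complex of $s$ is exact, which gives
\begin{equation}\label{E3}
0\to\CQ\to E_3(1)\to L\otimes\CO\to0,\qquad\CQ=\Lambda^2K(1).
\end{equation}
The sheaf $\CQ$ is semistable, of rank $N(n-2)$ and degree $-(n-2)$. To control the extension \eqref{E3} we need a sharper bound for its subsheaves.

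We start with linear algebra. Let $K_0$ be a vector space and $F\subset\Lambda^2K_0$ a subspace. For $D\subset K_0$ put
$$
w(D)=\dim(F\cap(D\wedge K_0))+\dim(F\cap\Lambda^2D).
$$
Expand the Pl\"ucker vector of $F$ using a basis of $K_0$ that contains a basis of $D$. Then $w(D)$ is the least number of factors from $D$ in a term of this expansion. One sees this by choosing a basis of $F$ adapted to the filtration $\Lambda^2D\subset D\wedge K_0\subset\Lambda^2K_0$. It follows that
\begin{equation}\label{super}
w(D\oplus D')\ge w(D)+w(D').
\end{equation}

\begin{proposition}\label{gap}
Let $\CF\subset\CQ$ be a saturated subsheaf of rank $f>0$ and degree $-\delta$. Then
$$
N\delta-f\ge\min(2\delta,\ N-2-2\delta).
$$
\end{proposition}

\begin{proof}
By semistability, $f\le N\delta$. Outside $\Delta$ there is an exact sequence
$$
0\to\CR\to P\otimes\CO\to\CS^*\to0 .
$$
The bundle $\CR$ has rank $m=n-3$ and degree $-1$. It has no sections, so its nonzero subsheaves have negative degree, and it is stable. Hence $\CS\otimes\CR\subset K$ is semistable of slope $-\frac12-\frac1m$. The quotient $K/(\CS\otimes\CR)$ is the traceless part of $\CS\otimes\CS^*$, which is semistable of slope $0$. So $\CQ$ has a filtration with semistable factors of slopes $1-i(\frac12+\frac1m)$, $i=0,1,2$. Compute the function $w$ for the fiber of $\CF$ at a general point $S\in X$. The induced filtration of $\CF$ gives
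$$
-\delta\le f-\left(\tfrac12+\tfrac1m\right)w(S\otimes\CR_S).
$$
Since $f+\delta\le(N+1)\delta=2(m+2)\delta$, we get $w(S\otimes\CR_S)\le4m\delta$. Applying \eqref{super} to a general basis of $\CR_S$, we obtain
\begin{equation}\label{weight}
w(S\otimes p)\le4\delta\qquad\text{for general }p\in\CR_S .
\end{equation}

We now restrict to the zero locus of a generic $p\in P$. As in the usual restriction theorems \cite[Chapter 7]{HL}, we control the class group through an incidence variety. Let $I\subset X\times\PP(P)$ be given by the two equations $p|_S=0$. Over $X\setminus\Delta$ it is the bundle $\PP(\CR)$. The fiber dimension increases by $1$ over $\Delta\setminus Z$ and by $2$ over $Z$. By Lemma \ref{counts}(ii) and (iii), the complement of $\PP(\CR)$ in $I$ has codimension $\ge2$. So $I$ is a normal irreducible local complete intersection, and $\Cl(I)$ is generated by the two hyperplane classes. It dominates $\PP(P)$ because $c_2(\CS^*)\ne0$ on $X$.

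Let $p$ be the generic point of $\PP(P)$, $k$ its residue field, and $X'$ the fiber of $I$ over $p$. Then $X'$ is normal and $\Cl(X')=\ZZ H$. It is a linear section of $\Gr(2,\ker p)$ of the expected dimension. So \eqref{bott} gives
$$
H^0(\CO_{X'})=\End(\CS|_{X'})=k,\quad H^0(\CS|_{X'})=0,\quad H^0(\CS^*|_{X'})=W_k^*/kp .
$$
By Lemma \ref{kernel} for $P'=P_k/kp$, the sheaf $K'=K|_{X'}/(\CS\otimes p)$ is stable of rank $N-2$. Thus $\CQ|_{X'}$ has a filtration with semistable factors
$$
\CQ_0=\Lambda^2K'(1),\qquad\CQ_1=\CS\otimes K'(1),\qquad\CQ_2=\Lambda^2\CS(1)=\CO,
$$
of slopes $-\frac1{N-2}$, $-\frac1{2(N-2)}$ and $0$. Let $f_i$ and $-\delta_i$ be the ranks and degrees of the induced factors of $\CF|_{X'}$. The $\delta_i$ are nonnegative integers with sum $\delta$. We have $f_0\le(N-2)\delta_0$, and $f_1+2f_2\le4\delta$ by \eqref{weight}.

If $f_1>0$, then $\delta_1\ge1$. Hence $f\le(N-2)(\delta-1)+4\delta$, that is, $N\delta-f\ge N-2-2\delta$.

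If $f_1=0$, then $f_2=0$ as well. Otherwise the general fiber of $\CF$ would contain $\Lambda^2S\otimes p^2$ for general $p\in\CR_S$, hence all of $\Lambda^2S\otimes\Sym^2\CR_S$. The elements $\Lambda^2S\otimes pp'$ would then give $f_1>0$. So $f=f_0\le(N-2)\delta$, that is, $N\delta-f\ge2\delta$.
\end{proof}

\begin{proposition}\label{E3stable}
For $n\ge8$ the sheaf $E_3$ is stable.
\end{proposition}

\begin{proof}
It is torsion free by Proposition \ref{flat}. Let $\CF\subset E_3(1)$ be a nonzero proper saturated subsheaf of rank $\rho$ and degree $-\delta$. We have to prove that
\begin{equation}\label{want}
\rho<N\delta+\frac{2\delta}{n-2}.
\end{equation}
This is clear if $\delta\ge n-2$. By \eqref{E3}, the sheaf $\CF\cap\CQ$ has rank $\ge\rho-2$ and degree $-\delta'$ with $0\le\delta'\le\delta$.

If $\delta=0$, then $\CF\cap\CQ=0$, so $\CF$ is a subsheaf of degree $0$ of $L\otimes\CO$. Its reflexive hull is trivial and gives a nonzero section of $T_2(1)$ killed by $\partial_2$. This contradicts Lemma \ref{van}(iii). So we may assume $1\le\delta\le n-3$.

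If $\delta'<\delta$, then $\rho\le N(\delta-1)+2$. If $\delta'=\delta\le n-4$, then $\rho\le N\delta$ by Proposition \ref{gap}. If $\delta'=\delta=n-3$, the same proposition gives $\rho\le N\delta+1$, while $2\delta>n-2$. In each case \eqref{want} holds.
\end{proof}

We can now conclude.

\begin{theorem}\label{main}
Let $V$ be generic. Put $r=2$ if $4\le n\le7$, and $r=3$ if $n\ge8$. Then all the sheaves $E_r$ are slope stable, and their family identifies $\TF$ with a connected component of the Gieseker moduli scheme of semistable sheaves on $X$.
\end{theorem}

\begin{proof}
Stability has just been proved. The stable locus of the Gieseker moduli scheme is an open subspace of $\Spl(X)$. By Lemma \ref{counts}(ii), (iv) and Theorem \ref{etale}, the classifying morphism is injective and \'etale, so it is an open immersion. Finally, $\TF$ is projective, and it is connected by \cite[Lemma 4.1]{KMM}.
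\end{proof}

\section{Comparison of the exterior forms}\label{ext}

Fix volume elements of $V$ and $W$. They give $\omega_G\simeq\CO(-2n)$ and $\omega_{\PP(V)}\simeq\CO(-2n)$, and by adjunction a volume form $\Omega$ on $X$. Let $F^\circ\subset\TF$ be the open set where $Z$ is finite and reduced and all the forms of the line $\ell=\PP(L)$ have corank $2$. The variety of triples $(U,L,V)$ is irreducible, and its general point satisfies both conditions. So $F^\circ$ is dense for generic $V$. It carries three $d$-forms.

The {\em trace form} $\tau$ is the pullback of the natural form of $H(X)$. Locally the points of $Z$ are maps $z_j:F^\circ\to X$, and $\tau=\sum z_j^*\Omega$.

The {\em Mukai form} $\mu$ is defined on all of $\TF$ by the formula of \cite{Mu}, with $d$ arguments in place of two:
$$
\mu(\xi_1,\dots,\xi_d)=\int_X\Omega\wedge\Tr(\xi_1\circ\dots\circ\xi_d),\qquad\xi_i\in\Ext^1(E_r,E_r).
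$$

The form $\alpha$ of \cite[Corollary 5.7]{KMM} is defined through the linkage class of $\CO_\ell$. It makes sense for any line in the smooth locus of $Y$, in particular on $F^\circ$. Let $\nu\in H^1(\CN_{\ell/Y}(-n))$ be the class of the sequence
\begin{equation}\label{normal}
0\to\CN_{\ell/Y}\to(V/L)\otimes\CO_\ell(1)\to\CO_\ell(n)\to0 .
\end{equation}
By Theorems 5.5 and 5.6 of \cite{KMM}, applied as in the proof of Theorem 6.2 there, we have up to a constant factor
\begin{equation}\label{alpha}
\alpha(\xi_1,\dots,\xi_d)=\int_\ell\nu\wedge\xi_1\wedge\dots\wedge\xi_d,\qquad\xi_i\in H^0(\CN_{\ell/Y}).
\end{equation}
Here $\CN_{\ell/Y}$ has rank $d+1$, and $(\det\CN_{\ell/Y})(-n)\simeq\omega_\ell$ by adjunction. We normalize $\alpha$ by \eqref{alpha}.

Formula \eqref{alpha} is a case of the following construction. Let $\Pi$ be a smooth projective scheme of pure dimension $m$. Let $f:\CN\to\CL$ be a surjection from a bundle of rank $m+d+1$ onto a line bundle, and suppose we are given an isomorphism
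$$
\theta:\det\CN\otimes\CL^{-m-1}\simeq\omega_\Pi .
$$
The Koszul complex $\CK$ of $f$, with terms $\CK_i=\Lambda^i\CN\otimes\CL^{d-i}$, is exact. It gives a sequence
$$
0\to\omega_\Pi\to\CK_{m+d}\to\dots\to\CK_{d+1}\to\Lambda^d\ker f\to0,
$$
and hence a linear form $H^0(\Lambda^d\ker f)\to H^m(\omega_\Pi)\to\CC$. We denote it by $\xi\mapsto\langle\xi\rangle_\Pi$. For the sequence \eqref{normal} it is \eqref{alpha}, up to sign.

Suppose that $\CN=\CN'\oplus\CN''$ and $f=(f',f'')$, and that $f'$ vanishes transversally along $\Pi'$, of dimension $m'$. Then $f''|_{\Pi'}$ is surjective. Together with the isomorphism induced by $\theta$ through adjunction, it is a datum of the same kind on $\Pi'$. Let $\xi''$ be the component of $\xi|_{\Pi'}$ in $\Lambda^d\CN''$.

\begin{lemma}\label{residue}
We have $\langle\xi\rangle_\Pi=\pm\langle\xi''\rangle_{\Pi'}$, with a sign depending only on $m$, $m'$, $d$.
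\end{lemma}

\begin{proof}
Write $\CK=\CK'\otimes\CK''$, where $\CK'$ is the Koszul resolution of $\CO_{\Pi'}$ and $\CK''_i=\Lambda^i\CN''\otimes\CL^{d-i}$. Let the superscript $\flat$ denote the subcomplex obtained by deleting the top term. Then $\CK^\flat\simeq\omega_\Pi[m+d]$, and $\langle\xi\rangle_\Pi$ is the trace of the class of the cycle $\xi$ in $\mathbb H^{-d}(\CK^\flat)$. The same holds on $\Pi'$. Consider the maps
$$
\CK^\flat\longleftarrow\CK'\otimes(\CK'')^\flat\longrightarrow(\CK'')^\flat|_{\Pi'} .
$$
The right one is a quasi-isomorphism. Since $\rk\CN''>d$, the cycle $\xi$ lies in the middle complex, and its images are $\xi$ and $\xi''$. Passing to the quotients of the exact complex $\CK$ identifies the left map with a shift of
$$
\CK'\otimes\CK''_{top}\to\CK'_{top}\otimes\CK''_{top}.
$$
This is the projection of the Koszul resolution of $\omega_{\Pi'}$ onto its last term $\omega_\Pi$. Up to shift and sign it is the Gysin map $\omega_{\Pi'}[m']\to\omega_\Pi[m]$, which commutes with traces.
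\end{proof}

\begin{theorem}\label{forms}
On $F^\circ$ we have $\alpha=\pm\tau$, and $\mu$ is a nonzero constant multiple of $\tau$. These forms are not zero. In particular, $\alpha$ extends to $\TF$, and Conjecture 4.7 of \cite{KMM} holds.
\end{theorem}

\begin{proof}
Let $h$ be the hyperplane class of $\PP(V)$. On $G\times\PP(V)$ the bundle $\CL=\CO(H+h)$ has the section $(S,\omega)\mapsto\omega|_S$. It vanishes on $\Pi=G_U\times\ell$, which has dimension $m=2n-1$. Its derivative is a map $f=(f_1,f_2)$ from the normal bundle
$$
\CN=\CN_1\oplus\CN_2=(\CS^*\otimes W/U)\oplus(V/L)(h)
$$
of $\Pi$ to $\CL$. The rank of $\CN$ is $4n-4=m+d+1$. The component $f_1$ vanishes where $S\subset\ker\omega$, and $f_2$ vanishes where $S\in X$. As $X$ is smooth, $f$ is surjective. The isomorphism $\omega_{G\times\PP(V)}\simeq\CL^{-2n}$ provides $\theta$. A tangent vector to $\TF$ lies in $\Hom(U,W/U)\oplus\Hom(L,V/L)$ and defines a section of $\ker f$. Let $\xi=\xi_1\wedge\dots\wedge\xi_d$ be a product of such sections. We compute $\langle\xi\rangle_\Pi$ in two ways by Lemma \ref{residue}.

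First take $f'=f_1$. For $\omega\in\ell$, the plane $S=\ker\omega$ lies in $U$, and $U/S$ is Lagrangian in $W/S$. So $\Pi'$ is a copy of $\ell$. The derivative of $f_1$ along $G_U$ is the map $\Hom(S,U/S)\to\Hom(S,P)$ induced by the isomorphism $\omega:U/S\to P$. Hence $f_1$ is transversal, and its Jacobian is $\pm\pf^2$, where $\pf$ is the Pfaffian of $\omega$ on $W/S$. On the other hand, the derivative of the equation of $Y$ at $\omega$ in the direction $\omega'$ is $\pf\cdot\,\omega'|_S$. So multiplication by $\pf$ is an isomorphism $\CL|_{\Pi'}\to\CO_\ell(n)$ which carries $f_2$ to the surjection in \eqref{normal}. By the value of the Jacobian, it carries the induced isomorphism $\det\CN_2\otimes\CL^{-2}\simeq\omega_\ell$ to the one used in \eqref{alpha}, up to sign. Thus
$$
\langle\xi\rangle_\Pi=\pm\alpha(\xi_1,\dots,\xi_d).
$$

Next take $f'=f_2$. It is transversal, and $\Pi'=Z\times\ell$. On a component $\{S\}\times\ell$ the bundle $\CN_1$ is trivial and $f_1$ has no zeros. So $f_1$ is given by a surjection of vector spaces, which fits into a sequence
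$$
0\to N_S\to\Hom(S,W/U)\to L^*\otimes\det S^*\to0 .
$$
This is the quotient of the sequence
$$
0\to T_SX\to T_SG\to V^*\otimes\det S^*\to0
$$
by the isomorphism $T_SG_U\to(V/L)^*\otimes\det S^*$, which is the derivative of $f_2$. In particular $N_S\simeq T_SX$. The component of $\xi_i$ in $\CN_1$ is the constant section $\xi_{i,S}\in N_S$ given by the velocity of the point $S\in Z$. The extension that defines $\langle-\rangle$ on $\{S\}\times\ell$ restricts over $\det N_S\otimes\CO_\ell$ to the Euler sequence of $\ell$. So the contribution of $S$ is the value of $\xi_{1,S}\wedge\dots\wedge\xi_{d,S}$ under the trivialization of $\det N_S$ given by the first sequence and the Jacobian of $f_2$. This is the trivialization given by the second sequence, which is $\Omega$. Thus
$$
\langle\xi\rangle_\Pi=\pm\sum_{S\in Z}\Omega(\xi_{1,S},\dots,\xi_{d,S})=\pm\tau(\xi_1,\dots,\xi_d).
$$

We turn to $\mu$. Up to a nonzero universal constant, the Mukai form of a family over a smooth base $B$ is the component of its Chern character in $H^0(\Omega_B^d)\otimes H^d(\CO_X)$; see \cite[Section 10.1]{HL}. So it is additive in exact sequences and zero for locally constant families. For the family of points given by a map $z:B\to X$, the Chern character starts with the class of the graph, and the component in question is $z^*\Omega$. Over $F^\circ$ we have the exact sequence
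$$
0\to E_r\to T_{r-1}\to\dots\to T_0\to\CO_Z\to0,
$$
in which the $T_i$ are locally constant families. Hence $\mu$ is a nonzero multiple of $\tau$.

It remains to see that $\alpha\ne0$. The hypersurface $Y$ is covered by lines, and $\TF\to F(Y)$ is onto and birational. So for general $\ell$ the bundle $\CN_{\ell/Y}$ is globally generated, and $H^0(\CN_{\ell/Y})$ is the tangent space of $\TF$. Splitting the bundle, we see that $\Lambda^dH^0(\CN_{\ell/Y})\to H^0(\Lambda^d\CN_{\ell/Y})$ is onto. The target is Serre dual to $H^1(\CN_{\ell/Y}(-n))$, and $\nu\ne0$ because \eqref{normal} does not split.
\end{proof}

\section{Abel--Jacobi map of the family of zero-cycles}\label{aj}

Let $\CZ\subset\TF\times X$ be the family of the schemes $Z$. It is the zero locus of a generic section of a globally generated bundle on the variety of triples $(S\subset U,L)$. So it is smooth of dimension $3n-5$, and it defines a map $\CZ_*:H_d(\TF,\ZZ)\to H_d(X,\ZZ)$. We denote by $H_d(\TF,\ZZ)_{van}$ and $H_d(X,\ZZ)_{van}$ the kernels of the maps to $H_d(\GG,\ZZ)$ and $H_d(G,\ZZ)$.

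The first assertion below is proved by the method of Sommese \cite{So} and Tu \cite{Tu}, which Diamond \cite{Di} applied to Fano schemes. For the second we compute the first nonzero group in the same spectral sequence.

\begin{theorem}\label{hodge}
The map $H_i(\TF,\ZZ)\to H_i(\GG,\ZZ)$ is bijective for $i<d$ and surjective for $i=d$. The map $\CZ_*$ restricts to an isomorphism of Hodge structures
$$
H_d(\TF,\ZZ)_{van}\simeq H_d(X,\ZZ)_{van}.
$$
\end{theorem}

\begin{proof}
All coefficients are integral. Consider the natural map
$$
g:\PP_\GG(L\otimes\Lambda^2U)\to\PP(V\otimes\Lambda^2W).
$$
The embedding $V\subset\Lambda^2W^*$ defines a hyperplane in the target. Let $\mathbb A$ be its complement. Then $g^{-1}(\mathbb A)$ is a bundle of affine spaces over $\GG\setminus\TF$, so that
$$
H_i(\GG,\TF)\simeq H^{2\dim\GG-i}(g^{-1}(\mathbb A)),\qquad\dim\GG=n^2+4n-5 .
$$
Stratify the image of $g$ by the dimensions $a\le2$ and $b\le n+1$ of the smallest subspaces $L'$, $U'$ such that the tensor lies in $L'\otimes\Lambda^2U'$. A stratum has dimension at most $a(2n-a)+b(2n-b)+a\binom b2-1$. The fibers over it are products of Grassmannians, of dimension $(2-a)(2n-2)+(n+1-b)(n-1)$. The first number plus twice the second equals
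$$
2n^2+4n-7+b\quad(a=2),\qquad 2n^2+6n-8+\tfrac12b(3-b)\quad(a=1).
$$
As $b\ge2$, the maximum is $k=2n^2+6n-7=2\dim\GG-d-1$. It is attained only for $(a,b)=(1,2)$. This is the closed stratum $\Gamma=G\times\PP(V)$, which is also the only one over which the fibers have the largest dimension $n^2-1$.

On an affine variety, a constructible sheaf has no cohomology above the dimension of its support. So the Leray spectral sequence of $g$ gives $H^j(g^{-1}(\mathbb A))=0$ for $j>k$, which is the first assertion. In total degree $k$ it has a single term, which lies in the top row and survives. Let $\CH\subset\Gamma$ be the smooth divisor $\{\omega|_S=0\}$. We conclude that restriction to $g^{-1}(\Gamma)$, followed by integration over the fibers, is an isomorphism $H^k(g^{-1}(\mathbb A))\simeq H^{6n-5}(\Gamma\setminus\CH)$.

Now $g^{-1}(\Gamma)$ is the family of the varieties $\Pi=G_U\times\ell$, and $\GG$, $\Gamma$ have no odd homology. By duality, the last isomorphism says that the cylinder map of the family of subvarieties $\Pi\subset\CH$ is an isomorphism
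$$
c:H_d(\TF)_{van}\to H_{6n-6}(\CH)_{van}=\ker\big(H_{6n-6}(\CH)\to H_{6n-6}(\Gamma)\big).
$$
Similarly, $\Gamma\setminus\CH$ is a bundle of affine spaces over $G\setminus X$. So $x\mapsto x\times[\PP(V)]$ is an isomorphism $c':H_d(X)_{van}\to H_{6n-6}(\CH)_{van}$.

The subvariety $X\times\PP(V)\subset\CH$ is the zero scheme of a regular section of the bundle $(V/\omega)^*(H)$. Let $\gamma:H_{6n-6}(\CH)\to H_d(X)$ be the intersection with this subvariety, followed by the projection to $X$. The top Chern class of the bundle has degree $-1$ on $\PP(V)$, so $\gamma c'=-1$. On the family of the $\Pi$ over $\TF$, the section takes values in the subbundle $(V/L)^*(H)$ and vanishes on $\CZ\times_\TF\PP(L)$. The excess bundle $(L/\omega)^*(H)$ has degree $-1$ on $\ell$, so $\gamma c=-\CZ_*$. Hence $\CZ_*=(c')^{-1}c$ on vanishing homology. It is a morphism of Hodge structures because $\CZ$ is algebraic.
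\end{proof}

\begin{corollary}
We have $H^0(\TF,\Omega_\TF^i)=0$ for $0<i<d$, and $H^0(\TF,\Omega_\TF^d)=\CC\alpha$.
\end{corollary}

\setcounter{section}{0}\renewcommand{\thesection}{\Alph{section}}
\section{Appendix: proof of Lemma \ref{counts}}\label{app}

(i) Let $Z'$ be a component of $Z$, of dimension $e$. At a general point $S\in Z'$, the differentials of the equations $V$ on $G_U$ annihilate $T_SZ'$. So the forms $\omega\in V$ with $\omega(S,U)=0$ make up a projective space of dimension $c\ge e+1$. Let $J\subset Z'\times\PP(V)$ be the closure of the family of these spaces. Since $X$ is smooth, $\omega|_{S\times W}\ne0$ at every point of $J$. This is a nowhere vanishing section of $\CS^*\otimes P(h)$, so
$$
(h^2+hH+c_2(\CS^*))^{n-1}\cap[J]=0 .
$$
If $e\ge n-1$, multiply by $H^{e-n+1}h^{c-n+1}$ and expand. Every term is nonnegative, being a product of Chern classes of globally generated bundles. The term $H^eh^c$ is positive. This is a contradiction.

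\smallskip

(ii) Let $\mathcal A=\Hom(\CC^{2n-2},\Lambda^2U^*)$ be the space of systems of $2n-2$ linear equations on $G_U$. The variety of triples $(U,L,V)$ has relative dimension $3n-5$ over the space of all $V$, and for fixed $(U,L)$ the system $V/L$ is an arbitrary element of $\mathcal A$. So for generic $V$, no $Z$ has a property that holds in codimension $>3n-5$ in $\mathcal A$.

First suppose that a component of $Z$ of dimension $\ge2$ contains two planes with zero intersection. Then it contains an irreducible surface $Z'$ with the same property. For general $S_1\in Z'$ consider the projection $\pi:\Lambda^2U\to\Lambda^2(U/S_1)$. Let $j$ be the dimension of the image under $\pi$ of the linear span of $Z'$. The projection kills the $3$-dimensional affine tangent space of $Z'$ at $S_1$, so the span has dimension $\ge j+3$. A general tuple $(S_1,\dots,S_{j+3})$ of points of $Z'$ therefore has two properties. It is linearly independent in $\Lambda^2U$. Moreover, $\pi(S_{j+2})$ and $\pi(S_{j+3})$ are nonzero and lie in the span of $\pi(S_2),\dots,\pi(S_{j+1})$.

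The fibers of $\pi$ on $G_U$ have dimension $4$. So the tuples in $G_U$ with these properties depend on at most $(j+1)(2n-2)+2(j+3)$ parameters. Each tuple imposes $(j+3)(2n-2)$ conditions on $\mathcal A$, and $Z$ contains a family of tuples of dimension $2(j+3)$. Hence this case occurs in codimension at least $4n-4>3n-5$.

So in any component of dimension $\ge2$, the planes $S$ meet pairwise. Then they all contain a fixed vector, or they all lie in a fixed $3$-dimensional subspace. In both cases the linear span of the component lies in $G_U$, and hence in $Z$. It remains to count linear spaces. Containing some $\Gr(2,3)$ is a condition of codimension at least $3(2n-2)-3(n-2)=3n$. The spaces $\PP^e$ of planes through a fixed vector depend on $n+(e+1)(n-e-1)$ parameters. Containing one of them is a condition of codimension at least
$$
(e+1)(n+e-1)-n .
$$
For $e=3$ this is $3n+8$. For $e=2$ it is $2n+3$, which exceeds $3n-5$ when $n\le7$.

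\smallskip

(iii) The set $\Delta$ is the image of the preimage of $\PP(U)$ under $\PP_X(\CS)\to\PP(W)$. The fiber of this map is $\PP^j$ where $V\otimes\CO\to\Omega_{\PP(W)}(2)$ has rank $2n-2-j$. As $\Omega_{\PP(W)}(2)$ is globally generated, for generic $V$ this happens in codimension at least $(j+1)(j+2)$. The points with $j\le1$ contribute at most $n+1$ to $\dim\Delta$. Those with $j\ge2$ contribute at most $2n-1-(j+1)(j+2)+j\le2n-11$. For $n\ge8$ both numbers are at most $2n-7=d-3$.

\smallskip

(iv) The pairs $(U^+,L)$ of dimensions $(n+2,2)$ with $L|_{U^+}=0$ form the zero locus of a generic section of a globally generated bundle. Its expected dimension is $n-10$. For the pairs $(U,L^+)$ of dimensions $(n+1,3)$, the expected dimension is $-(n-4)(n-5)/2$. For every $n$ one of these two numbers is negative, so one of the two loci is empty. \qed

\begin{thebibliography}{KMM}

\bibitem[AK]{AK} A. Altman, S. Kleiman, {\em Compactifying the Picard scheme}, Adv. Math. 35 (1980), 50--112.

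\bibitem[BD]{BD} A. Beauville, R. Donagi, {\em La vari\'et\'e des droites d'une hypersurface cubique de dimension 4}, C. R. Acad. Sci. Paris 301 (1985), 703--706.

\bibitem[BCV]{BCV} M. Bolognesi, C. Ciliberto, A. Verra, {\em On linear sections of Grassmannians}, arXiv:2610.11925.

\bibitem[Di]{Di} B. E. Diamond, {\em On the integral cohomology of Fano varieties of linear subspaces}, arXiv:2512.07572.

\bibitem[FM]{FM} B. Fantechi, R. M. Mir\'o-Roig, {\em Moduli of generalized syzygy bundles}, arXiv:2306.04317.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, {\em The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[IM]{IM} A. Iliev, L. Manivel, {\em Pfaffian lines and vector bundles on Fano threefolds of genus 8}, arXiv:math/0504595.

\bibitem[KMM]{KMM} A. Kuznetsov, L. Manivel, D. Markushevich, {\em Abel--Jacobi maps for hypersurfaces and non commutative Calabi--Yau's}, Commun. Contemp. Math. 12 (2010), 373--416; arXiv:0806.1154.

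\bibitem[Mu]{Mu} S. Mukai, {\em Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984), 101--116.

\bibitem[Pi]{Pi} D. Pirozhkov, {\em Towards homological projective duality for $\Gr(2,2n)$}, arXiv:2402.14754.

\bibitem[RS]{RS} J. V. Rennemo, E. Segal, {\em Hori-mological projective duality}, arXiv:1609.04045.

\bibitem[ST]{ST} E. Segal, R. P. Thomas, {\em Quintic threefolds and Fano elevenfolds}, arXiv:1410.6829.

\bibitem[So]{So} A. J. Sommese, {\em Submanifolds of abelian varieties}, Math. Ann. 233 (1978), 229--256.

\bibitem[Ta]{Ta} J. Tate, {\em Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957), 14--27.

\bibitem[Tu]{Tu} L. W. Tu, {\em The connectedness of symmetric and skew-symmetric degeneracy loci: even ranks}, Trans. Amer. Math. Soc. 313 (1989), 381--392.

\end{thebibliography}

\end{document}
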